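# Learning Nash Equilibria with Many Agents Does Not Require Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Mean-field reinforcement learning avoids the curse of many agents by assuming that agents are identical, nearly identical, or divided into a few types. We show that none of these assumptions is needed for sample-efficient learning, and we determine the cost of dropping them. We consider $N$-player dynamic games without dominant players, in which every agent has its own unknown rewards, its own dynamics and its own dependence on the others. Let $d$ be the complexity of the model of a *single* agent, and let $\Lambda$ be the total influence of the population on one agent. Up to logarithms and a polynomial in the horizon and the numbers of states and actions, we prove that
$$\frac{\Lambda d}{\varepsilon^{3}}+\frac{\log N}{\varepsilon^{2}}$$
episodes suffice to learn an $\varepsilon$-Nash equilibrium, for every $\varepsilon$ above the usual finite-population error of order $N^{-1/2}$. The bound needs no monotonicity or contraction, and differences between agents cause no bias. For a fixed horizon we prove a lower bound that matches the leading term jointly in $\Lambda$, $d$ and $\varepsilon$. The results apply to congestion games with player-specific costs and to games on unknown dense networks. For pairwise interactions we also give an algorithm whose running time is nearly linear in $N$.

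## 1 Introduction

Learning an approximate Nash equilibrium (NE) of a general $N$-player game requires exponentially many samples in $N$ [3, 20]. Mean-field games (MFG) [14, 15] are the standard way around this obstacle in multi-agent reinforcement learning (MARL). They rest on two assumptions. The first is *weak coupling*: no single agent has much effect on another. The second is *symmetry*: agents have the same model and see each other only through a histogram.

Real populations are rarely symmetric. Yardim and He [25] therefore introduced $\alpha,\beta$-symmetric games, whose dynamics and rewards are within $\alpha$ and $\beta$ of those of one MFG. They showed that, if this MFG is monotone, an approximate NE can be learned from a number of episodes independent of $N$. The error grows with $\alpha$ and $\beta$, so the guarantee is lost when agents differ substantially. Multi-type models avoid this error, but their known sample complexity is polynomial in the number of types [13]. This leaves open whether a population of $N$ different agents can be learned at a cost essentially independent of $N$.

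We show that it can. Under weak coupling, it is enough that each agent's model be learnable on its own. The models of different agents need not be related in any way. The leading term in the sample complexity is the single-model cost $d/\varepsilon^2$ multiplied by $\Lambda/\varepsilon$, and this factor is necessary.

### 1.1 Related Work

Table 1 summarizes the closest results.

| Work | Population | Further assumption | Heterogeneity bias | Cost of population size |
|---|---|---|---|---|
| Yardim and He [25] | $\alpha,\beta$-symmetric | monotonicity | yes | none |
| Cont and Hu [6] | nearly homogeneous groups | known model | yes | no learning result |
| Huang, He and Krause [13] | $W$ types | model class | no | $\mathrm{poly}(W)$ |
| Goldberg et al. [10] | arbitrary, static, two actions | influence $1/N$ | accuracy about $1/8$ | $\log N$ |
| **This work** | arbitrary | class for each agent | no | additive $\log N$ |

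*Table 1: Selected guarantees for weakly coupled games.*

**Mean-field games and RL.** The closest statistical result is that of Huang, He and Krause [13]. For a symmetric tabular MFG in a known model class, they obtain the rate $\varepsilon^{-2}$ without monotonicity and with polynomial dependence on the horizon. Their multi-type bound depends on the product of the classes of all types, so it is polynomial in $N$ when all agents differ. Yardim, Goldman and He [24] showed that solving an MFG is PPAD-complete. They also showed that the mean-field approximation can require exponentially many agents in the horizon.

**Heterogeneous populations.** Zhang et al. [26] learn regularized graphon MFGs with unknown graphons under monotonicity. Cont and Hu [6] approximate a heterogeneous game by a multi-population MFG, with an error that measures the differences within each group. Wu et al. [22] study weakly coupled MDPs, a cooperative problem, and obtain bounds polynomial in $N$.

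**Other related work.** General theories of equilibrium learning give bounds polynomial in the description length of the whole game [7, 11]. That length is of order $Nd$ here. Goldberg, Marmolejo-Cossío and Wu [10] need no model class and only $O(\log N)$ queries, but reach a fixed accuracy.

Our proofs use several known tools. Logarithmic barriers and inverse-gap weighting are standard exploration devices [1, 8, 9]. Bounding errors by information gain and then applying the minimax theorem follows [21, 5]. The sequential coupling is due to Marton [17]; see Austin [2] for its use with mixtures of product measures. Sparsification by sampling appears in [16]. The lower bound combines hidden paths [12, 3], their embedding in error-correcting codes [20], and wiretap codes [23].

### 1.2 Our Contributions

1. We prove that every class of weakly coupled dynamic games with per-agent complexity $d$ can be learned in $\widetilde O(\Lambda d/\varepsilon^3+\log N/\varepsilon^2)$ episodes (Theorem 1). The equilibrium condition holds for *every* agent.
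2. We prove a matching lower bound $\widetilde\Omega(\Lambda d/\varepsilon^3)$ for a fixed horizon (Theorem 2). Heterogeneity thus changes the rate from $\varepsilon^{-2}$ to $\varepsilon^{-3}$. It can also force exponential dependence on the horizon.
3. We show that the posterior mean game predicts the population with an error *linear* in the information gained per agent (Lemma 4). The usual argument gives a square root, which would lead to $\Lambda^2$ in Theorem 1.
4. For sparse $\alpha,\beta$-symmetric games, we remove monotonicity and the bias caused by differences between agents. We also treat unknown dense networks (Corollary 1).
5. For arbitrary pairwise interactions we give an explicit algorithm that uses $O(\log N)$ episodes and $O(N\log N)$ operations when the other parameters are fixed (Theorem 3).

## 2 Main Results

*Notation.* The state and action sets $\mathcal S,\mathcal A$ have sizes $S$ and $A\ge2$. Steps are indexed by $h=0,\dots,H-1$. We put $\mathcal X=\mathcal S\times\mathcal A$, $\mathcal Y=\mathcal S\times\{0,1\}$ and $n=HSA$. We write $\Delta_{\mathcal Y}$ for the simplex, $\mathrm{TV}$ for total variation distance and $I(\cdot\,;\cdot)$ for mutual information in nats. For $\rho,\rho'\in\mathcal X^N$, the fraction of coordinates in which they differ is $D(\rho,\rho')$. The vector $(x,\rho^{-i})$ is $\rho$ with coordinate $i$ replaced by $x$. The set $\Pi$ consists of the policies $\pi=(\pi_h)_h$ with $\pi_h:\mathcal S\to\Delta_{\mathcal A}$.

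### 2.1 Finite-Horizon Dynamic Games

We use the model of [25], allowing time dependence and random rewards.

**Definition 1 (Dynamic game).** A game $G$ gives each agent $i\in[N]$ a *local model* $M^i=(M^i_h)_h$, where $M^i_h:\mathcal X^N\to\Delta_{\mathcal Y}$. We write $P^i_h$ for its marginal on $\mathcal S$.

An episode under a profile $\boldsymbol\pi\in\Pi^N$ starts from independent states with a known law. At step $h$, each agent draws $a^i_h\sim\pi^i_h(s^i_h)$. Put $\rho_h=(s^i_h,a^i_h)_{i\in[N]}$. The agents then independently receive outcomes $y^i_h=(s^i_{h+1},r^i_h)\sim M^i_h(\rho_h)$.

Binary rewards lose no generality, since a reward in $[0,1]$ can be replaced by a coin with that mean. The learner chooses a profile for each episode and observes all states, actions and rewards.

**Definition 2 (Nash equilibrium).** Let $J^i(\boldsymbol\pi)=\mathbb E\sum_h r^i_h$. A profile is an $\varepsilon$-NE if $J^i(\pi',\boldsymbol\pi^{-i})\le J^i(\boldsymbol\pi)+\varepsilon$ for all $i\in[N]$ and $\pi'\in\Pi$.

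**Definition 3 (Weak coupling).** A game is *weakly coupled* with constants $(\chi,L_P,L)$ if, for all $i,h,\rho,\rho'$,
$$
\begin{aligned}
\mathrm{TV}(P^i_h(\rho),P^i_h(\rho'))&\le\chi\,\mathbf 1\{\rho^i\ne\rho'^i\}+L_P\,D(\rho,\rho'),\\
\mathrm{TV}(M^i_h(\rho),M^i_h(\rho'))&\le L\,D(\rho,\rho')\qquad\text{whenever }\rho^i=\rho'^i.
\end{aligned}
$$
We define
$$\Gamma=\sum_{h=0}^{H-1}(\chi+L_P)^h,\qquad \Lambda=1+L\Gamma,\qquad \xi=\Lambda\sqrt{\frac{S+\log(NA)}{N}},$$
and call $\Lambda$ the *total influence*.

This is the "no dominant players" condition of [25]: one agent changes the outcome law of another by at most $L/N$. One can always take $\chi=1$ and $L_P=L$, which gives $\Lambda=(1+L)^H$. If $\chi+L_P\le1$, then $\Lambda\le1+LH$. This holds in particular when transitions do not depend on other agents, as in monotone MFGs. The quantity $\xi$ is the finite-population error.

Throughout, the unknown game belongs to a known class $\mathfrak G$ of games with common constants $(\chi,L_P,L)$.

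### 2.2 Local Complexity

We measure the complexity of one agent at a time.

**Definition 4 (Local complexity).** The class $\mathfrak G$ has *local complexity $d\ge1$ at precision $(\alpha,\beta)$* if the following holds for each agent $i$. There is a list of at most $e^d$ local models $M^\sigma$. Each $G\in\mathfrak G$ has a distribution over this list such that, for every $h$ and $\rho$, with probability at least $1-N^{-2}$ over $\sigma$,
$$\mathrm{TV}(P^\sigma_h(\rho),P^i_h(\rho))\le\alpha,\qquad \mathrm{TV}(M^\sigma_h(\rho),M^i_h(\rho))\le\alpha+\beta.\tag{1}$$
We call $\sigma$ a *sketch* of agent $i$. The listed models need not be weakly coupled.

If each $M^i$ belongs to a set of size $e^d$, the definition holds with $\alpha=\beta=0$, although $\mathfrak G$ may contain $e^{Nd}$ games. A cover of each agent's class also gives a deterministic sketch. Random sketches can be much smaller: an agent in a dense network is described by a random sample of its neighbors.

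### 2.3 Frozen MDPs and Exploratory Policies

An MDP is a family $m=(m_h)_h$ of kernels $m_h:\mathcal X\to\Delta_{\mathcal Y}$. Let $V(m,\pi)$ be the value of $\pi$ in $m$, and let $q^{m,\pi}_h$ be the law of its state-action pair $x_h$. The *table* $\nu(m,\pi)$ lists the laws of $(x_h,y_h)$ for all $h$. Likewise, $\nu^i(\boldsymbol\pi)$ is the table of agent $i$ in the game. We compare tables by
$$\mathrm{dist}(\nu,\nu')=\max_h\mathrm{TV}(\nu_h,\nu'_h).$$
Tables at distance $t$ have values that differ by at most $Ht$.

The *frozen MDP* of agent $i$ at a profile $\boldsymbol\pi$ is
$$m^i_h(x)=\mathbb E_{\boldsymbol\pi}\,M^i_h(x,\rho_h^{-i}).$$
It takes the place of the mean-field limit.

**Lemma 1 (Approximation).** Let $m^i$ be the frozen MDPs of a weakly coupled game at $\boldsymbol\pi$.

(a) For every $h$, $\ \mathbb E_{\boldsymbol\pi}\max_{i,x}\mathrm{TV}\big(M^i_h(x,\rho_h^{-i}),m^i_h(x)\big)\le\xi$.

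(b) If $\widetilde{\boldsymbol\pi}$ differs from $\boldsymbol\pi$ for at most $tN$ agents, then $\mathrm{dist}\big(\nu^i(\widetilde{\boldsymbol\pi}),\nu(m^i,\widetilde\pi^i)\big)\le H(\xi+\Lambda t)$ for every $i$.

To avoid a factor of $N$, all agents must explore at once, and this changes the environment they are exploring. We therefore make exploration part of the equilibrium. For a target accuracy $\varepsilon\in(0,1]$, set
$$\eta=\frac{\varepsilon}{5Hn},\qquad\tau=\frac{\eta}{10n},\qquad\varphi=\frac{\tau}{2H\Lambda}.$$

**Definition 5 (Exploratory policy).** A policy $\pi$ is *exploratory* for an MDP $\widehat m$ if, for every $\pi'\in\Pi$,
$$V(\widehat m,\pi')+3H\eta\sum_{h,x}\frac{q_h^{\widehat m,\pi'}(x)}{q_h^{\widehat m,\pi}(x)+\eta}\le V(\widehat m,\pi)+(3n+1)H\eta.\tag{2}$$

**Lemma 2 (Exploratory equilibria).**

(a) Every MDP has an exploratory policy. Every game has a profile $\boldsymbol\pi$ in which each $\pi^i$ is exploratory for the frozen MDP of agent $i$ at $\boldsymbol\pi$.

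(b) Suppose that $\pi$ is exploratory for $\widehat m$ and $\mathrm{dist}(\nu(m,\pi),\nu(\widehat m,\pi))\le\eta$. Then $\pi$ is $4Hn\eta$-optimal in $m$.

By (b), an agent whose experience matches the prediction is nearly optimal. No deviation has to be tested separately.

### 2.4 Testing and Repairing a Proposal

A *proposal* consists of a profile $\boldsymbol\pi$ and MDPs $\widehat m^1,\dots,\widehat m^N$ such that each $\pi^i$ is exploratory for $\widehat m^i$. It is *good* for $G$ if at most $\varphi N$ agents satisfy
$$\mathrm{dist}\big(\nu^i(\boldsymbol\pi),\nu(\widehat m^i,\pi^i)\big)>\eta/2.$$
These agents are few enough to relearn their policies without disturbing the rest. Algorithm 1 does this. A *batch* consists of $B$ episodes of one profile. It gives empirical tables $\widetilde\nu^i$, whose marginals on $\mathcal X$ we denote by $\widetilde\nu^i_h(x)$.

> **Algorithm 1: Test and repair**
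>
> 1. Run a batch with $\boldsymbol\pi$. Flag agent $i$ if $\mathrm{dist}(\widetilde\nu^i,\nu(\widehat m^i,\pi^i))>\eta/2+\tau$. Reject if more than $\varphi N$ agents are flagged.
> 2. For each flagged agent, set $b^i_h(x)=\tau$ for all $h,x$.
> 3. While flagged agents remain, give each an exploratory policy for its current $\widehat m^i$ and run a batch. For each flagged $i$ and each $(h,x)$ with $\widetilde\nu^i_h(x)>2b^i_h(x)$, set
> $$b^i_h(x)\leftarrow\widetilde\nu^i_h(x),\qquad\widehat m^i_h(x)\leftarrow\widetilde\nu^i_h(x,\cdot)/\widetilde\nu^i_h(x).$$
> An agent with no such $(h,x)$ is unflagged and keeps its current policy.
> 4. Return the current profile.

**Lemma 3 (Repair).** Algorithm 1 uses at most $2+n\log_2(1/\tau)$ batches. Suppose that $H\xi\le\tau/4$ and that every empirical table is within $\tau$ of the table it estimates. Then no good proposal is rejected, and any returned profile is a $(4Hn\eta+2H\tau)$-NE.

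### 2.5 Learning NE without Symmetry

It remains to find a good proposal. Given a distribution over games, its *mean game* $\bar G$ has the local models $\bar M^i_h(\rho)=\mathbb E\,M^i_h(\rho)$. By convexity, $\bar G$ is weakly coupled with the same constants.

> **Algorithm 2: Propose**, given a prior on $\mathfrak G$ and a number $T$ of episodes
>
> 1. For $t=1,\dots,T$, form the mean game of the current posterior. Take the profile given by Lemma 2(a) for this game, together with its frozen MDPs, as proposal $t$. Play one episode with this profile and update the posterior.
> 2. Return one of the $T$ proposals uniformly at random.

Errors in the agents' transition models move the population, and this affects everyone. The next lemma shows that the effect is of second order.

**Lemma 4 (Prediction by the mean game).** Draw $G$ from any distribution on $\mathfrak G$. Given $G$, draw the sketches $\sigma^i$ and, independently, an episode $Z$ under a fixed profile. Put $I_i=I(\sigma^i;Z)$ and $\bar I=N^{-1}\sum_iI_i$.

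(a) The process $(\rho_h)$ can be coupled with the process $(\bar\rho_h)$ of $\bar G$ under the same profile so that
$$\mathbb E\,D(\rho_h,\bar\rho_h)\le\Gamma\,(2\bar I+4\alpha+4N^{-2}).$$

(b) The errors $u^i_h=\mathrm{TV}(M^i_h(\rho_h),\bar M^i_h(\rho_h))$ satisfy
$$\mathbb E\,(u^i_h-4\alpha-4\beta)_+^2\le2I_i+32N^{-2}.$$

We can now state the main result. In upper bounds, $\widetilde O$ hides logarithmic factors in parameters other than $N$.

**Theorem 1 (Upper bound).** Let $\mathfrak G$ be a class of weakly coupled games with local complexity $d$ at precision $(\alpha,\beta)$. Let $\varepsilon,\delta\in(0,1]$ satisfy
$$\varepsilon\ge2560\,H^2n\,(\Lambda\alpha+\beta+n\xi).\tag{3}$$
There is a learner that, in every $G\in\mathfrak G$, returns an $\varepsilon$-NE with probability at least $1-\delta$ after
$$\mathrm{poly}(S,A,H)\cdot\widetilde O\!\left(\frac{\Lambda d}{\varepsilon^3}+\frac{\log N}{\varepsilon^2}\right)$$
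episodes.

*Proof (sketch).* The total information gained about one sketch is at most $d$, so $\bar I\le d/T$ on average. By Lemma 4(a), the population is predicted well once $T$ is of order $\Lambda d/\varepsilon$. By Lemma 4(b), the fraction of agents whose own model is predicted badly is of order $d/(\varepsilon^2T)$. This falls below $\varphi$ when $T$ is of order $\Lambda d/\varepsilon^3$. Algorithm 1 repairs these agents, and the minimax theorem removes the prior. The full proof is in Appendix C. ∎

The parameters $\alpha,\beta$ in (3) measure how well each agent is described by its own list. They do not measure differences between agents. We apply the theorem to two nonparametric classes.

**Example 1 (Sparse, approximately anonymous games).** Suppose that $M^i_h(x,\rho^{-i})$ depends only on which agents occupy which points of an unknown set $U^i_{h,x}\subset\mathcal X$ of size at most $\kappa$. Suppose also that permuting $\rho^{-i}$ changes $P^i_h$ by at most $\alpha$ and $M^i_h$ by at most $\alpha+\beta$ in total variation.

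The $\kappa$-sparse $\alpha,\beta$-symmetric games of [25] satisfy this with parameters $(\alpha,2\beta)$. The asymmetric dynamic congestion games of [25] satisfy it with $\kappa=1$ and $\alpha=\beta=0$, however much the players' costs and dynamics differ.

**Example 2 (Unknown networks).** Suppose that
$$M^i_h(x,\rho^{-i})=F^i_{h,x}\Big(\frac1N\sum_{j\ne i}g^{ij}_{h,x}(\rho^j)\Big).$$
Here the functions $g^{ij}_{h,x}:\mathcal X\to[0,1]^\kappa$ are arbitrary, and the maps $F^i_{h,x}$ are $L$-Lipschitz from $\|\cdot\|_\infty$ to total variation. All of them are unknown.

**Corollary 1.** Fix $\kappa$ and assume weak coupling. Up to a factor $\mathrm{poly}(S,A,H,\Lambda)$, whose degree depends on $\kappa$, an $\varepsilon$-NE can be learned with probability $1-\delta$ from:

(a) $\widetilde O(\varepsilon^{-3-\kappa}+\varepsilon^{-2}\log N)$ episodes in Example 1, if $\varepsilon\ge5120H^2n(\Lambda\alpha+\beta+n\xi)$;

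(b) $\widetilde O(\varepsilon^{-3-\kappa}+\varepsilon^{-5}\log^2N)$ episodes in Example 2, if $\varepsilon\ge5120H^2n^2\xi$.

In particular, weakly coupled dynamic congestion games with player-specific costs can be learned at the rate $\varepsilon^{-4}$, with no heterogeneity bias. The costs need not be monotone.

### 2.6 The Cost of Heterogeneity

The factor $\Lambda/\varepsilon$ enters Theorem 1 through the repair step. No learner can avoid it.

**Theorem 2 (Lower bound).** There are absolute constants $c,C>0$ with the following property. Let $H\ge2$, $L\ge8$ and $\varepsilon\le10^{-6}$, let $R$ be a positive integer, and put $\Lambda=(1+L)^H$. For every $N\ge(R\Lambda/\varepsilon)^C$ there is a class of games such that:

- $S=4$, $A=2$, and the coupling constants are $(1,L,L)$;
- the local complexity at precision $(0,0)$ is at most $d=CR\log(R\Lambda/\varepsilon)$;
- any learner that returns an $\varepsilon$-NE with probability at least $1/2$ in every game of the class needs at least $c\,R\,(L/8)^H/\varepsilon^3$ episodes.

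Since $(L/8)^H\ge9^{-H}\Lambda$, the bound is $\widetilde\Omega(\Lambda d/\varepsilon^3)$ for fixed $H$. It already holds for $N$ polynomial in the other parameters. For such $N$ the term $\log N/\varepsilon^2$ is of lower order, and (3) holds if $C$ is large enough. The leading term of Theorem 1 is therefore optimal up to logarithms.

For fixed $L>8$ the lower bound is exponential in $H$, even though $d=O(H)$ when $R$ and $\varepsilon$ are fixed. The symmetric tabular bound of [13] has no such factor. The proof is in Appendix D.

### 2.7 Computation in Nearly Linear Time

Theorem 1 is a statistical result, and its learner is not efficient. For an important class, the running time can also be made nearly linear in $N$. Call a game *pairwise* if
$$M^i_h(\rho)=\frac1N\sum_{j=1}^NM^{ij}_h(\rho^i,\rho^j)$$
for arbitrary unknown kernels $M^{ij}_h:\mathcal X^2\to\Delta_{\mathcal Y}$. Such a game has at least $N^2$ free parameters.

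**Theorem 3 (Pairwise games).** Fix $S,A,H,\varepsilon,\delta$. For all sufficiently large $N$, an explicit learner returns an $\varepsilon$-NE of any pairwise game with probability at least $1-\delta$. It uses $O(\log N)$ episodes and $O(N\log N)$ arithmetic operations.

The learner treats agents with the same observed history alike. Its estimated games therefore have a bounded number of types, although the true game may have $N$. The constant in the running time comes from an exhaustive search and is very large. The proof is in Appendix E.

## 3 Discussion and Conclusion

Weak coupling and the learnability of individual models suffice to remove the statistical curse of many agents. Symmetry improves the rate, and its absence costs a factor of order $\Lambda/\varepsilon$ in the worst case, however many different agents there are.

The learner here is centralized, although the policies it returns are local. We have not optimized the polynomial in $S,A,H$, and a factor $9^H$ separates the two bounds when the horizon grows. It would be useful to know which heterogeneous classes admit algorithms that are polynomial in all parameters. The hardness results of [24] show that this requires further structure.

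## References

[1] A. Agarwal, D. Hsu, S. Kale, J. Langford, L. Li, R. Schapire. Taming the monster: a fast and simple algorithm for contextual bandits. ICML, 2014.

[2] T. Austin. Multi-variate correlation and mixtures of product measures. arXiv:1809.10272.

[3] Y. Babichenko. Query complexity of approximate Nash equilibria. J. ACM, 2016.

[4] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[5] S. Bubeck, O. Dekel, T. Koren, Y. Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. COLT, 2015.

[6] R. Cont, A. Hu. Homogenization and mean-field approximation for multi-player games. arXiv:2502.12389.

[7] D. J. Foster, D. P. Foster, N. Golowich, A. Rakhlin. On the complexity of multi-agent decision making: from learning in games to partial monitoring. arXiv:2305.00684.

[8] D. J. Foster, S. Kakade, J. Qian, A. Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487.

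[9] D. J. Foster, A. Rakhlin. Beyond UCB: optimal and efficient contextual bandits with regression oracles. ICML, 2020.

[10] P. Goldberg, F. Marmolejo-Cossío, Z. S. Wu. Logarithmic query complexity for approximate Nash computation in large games. arXiv:1610.08906.

[11] P. Goldberg, A. Roth. Bounds for the query complexity of approximate equilibria. ACM Trans. Econ. Comput., 2016.

[12] M. Hirsch, C. Papadimitriou, S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. J. Complexity, 1989.

[13] J. Huang, N. He, A. Krause. Model-based RL for mean-field games is not statistically harder than single-agent RL. ICML, 2024.

[14] M. Huang, R. Malhamé, P. Caines. Large population stochastic dynamic games. Commun. Inf. Syst., 2006.

[15] J.-M. Lasry, P.-L. Lions. Mean field games. Japanese J. Math., 2007.

[16] R. Lipton, E. Markakis, A. Mehta. Playing large games using simple strategies. EC, 2003.

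[17] K. Marton. A simple proof of the blowing-up lemma. IEEE Trans. Inf. Theory, 1986.

[18] F. Orabona. A modern introduction to online learning. arXiv:1912.13213.

[19] M. Puterman. *Markov Decision Processes*. Wiley, 1994.

[20] A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. FOCS, 2016.

[21] D. Russo, B. Van Roy. An information-theoretic analysis of Thompson sampling. JMLR, 2016.

[22] T. Wu, M. Zurek, W. Wang, Q. Xie. Lyapunov-based sample complexity analysis for weakly-coupled MDPs. arXiv:2606.14095.

[23] A. Wyner. The wire-tap channel. Bell Syst. Tech. J., 1975.

[24] B. Yardim, A. Goldman, N. He. When is mean-field reinforcement learning tractable and relevant? AAMAS, 2024.

[25] B. Yardim, N. He. Exploiting approximate symmetry for efficient multi-agent reinforcement learning. arXiv:2408.15173.

[26] F. Zhang, V. Tan, Z. Wang, Z. Yang. Learning regularized graphon mean-field games with unknown graphons. arXiv:2310.17531.

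## A Preliminaries

For numbers $q,q'\ge0$ and probability vectors $m,m'$,
$$q'\,\mathrm{TV}(m,m')\le\|qm-q'm'\|_1.\tag{4}$$
Indeed, $q'\|m-m'\|_1\le\|qm-q'm'\|_1+|q-q'|$, and $|q-q'|\le\|qm-q'm'\|_1$.

**Lemma 5 (Simulation).** Suppose that an agent follows $\pi$, and that its outcome at step $h$ has conditional law $Q_h$ given the whole past. The law of its trajectory is within
$$\sum_h\mathbb E\,\mathrm{TV}(Q_h,m_h(x_h))$$
in total variation of the law generated by $\pi$ in the MDP $m$.

*Proof.* Use the same initial state and actions, and couple outcomes maximally until they first disagree. The $h$-th term bounds the probability that the first disagreement occurs at step $h$. ∎

**Lemma 6 (Coupling).** Let $(\bar\rho_h)$ be generated by a profile $\bar{\boldsymbol\pi}$ in a weakly coupled game $\bar G$. Let $(\rho_h)$ be any process with the same initial state law whose actions are drawn from a profile $\boldsymbol\pi$. Let $Q^j_h$ be the law of $s^j_{h+1}$ given
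$$F^j_h=(\rho_0,\dots,\rho_h,s^1_{h+1},\dots,s^{j-1}_{h+1}).$$
Suppose that, for every $h$,
$$\frac1N\sum_j\mathbb E\,\mathrm{TV}(Q^j_h,\bar P^j_h(\rho_h))\le e,\qquad\frac1N\sum_j\max_s\mathrm{TV}(\pi^j_h(s),\bar\pi^j_h(s))\le e'.$$
Then there is a coupling with $\mathbb E\,D(\rho_h,\bar\rho_h)\le\Gamma(e+e')$ for all $h$.

*Proof.* Start from equal states. Generate the next states in the order $j=1,\dots,N$, using a maximal coupling of $Q^j_h$ and $\bar P^j_h(\bar\rho_h)$. Then couple each agent's actions maximally. Both processes have the required laws. The numbers $D_h=\mathbb E\,D(\rho_h,\bar\rho_h)$ satisfy
$$D_0\le e',\qquad D_{h+1}\le(\chi+L_P)D_h+e+e'.$$
The claim follows by induction. ∎

## B Extended Proofs on Approximation and Repair

### B.1 Proof of Lemma 1

(a) Let $f$ be $L$-Lipschitz with respect to $D$, and put $f_k(\rho)=\mathbb E[f(\rho_h)\mid\rho_k=\rho]$, defined through the transition kernels. Under the coordinatewise coupling, one step multiplies the expected distance by at most $\chi+L_P$. So $f_k$ is $L(\chi+L_P)^{h-k}$-Lipschitz.

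Given the past, the coordinates of $\rho_k$ are independent. Applying the bounded differences inequality [4] at each step gives, for every real $\lambda$,
$$\log\mathbb E\,e^{\lambda(f(\rho_h)-\mathbb Ef(\rho_h))}\le\frac{\lambda^2L^2}{8N}\sum_{k=0}^h(\chi+L_P)^{2k}\le\frac{\lambda^2\Lambda^2}{8N}.$$
The expected maximum of $K$ such centered variables is therefore at most $\Lambda\sqrt{\log K/(2N)}$. Apply this to the functions $\rho\mapsto M^i_h(x,\rho^{-i})(E)$ with $E\subset\mathcal Y$. There are $K=NSA\,4^S$ of them, and $\log K\le2S+\log(NA)$.

(b) Lemma 6, with $e=0$ and $e'=t$, couples the two populations within expected distance $\Gamma t$. The maximum in (a) is $L$-Lipschitz in $\rho_h$, so its expectation under $\widetilde{\boldsymbol\pi}$ is at most $\xi+\Lambda t$. Now apply Lemma 5. ∎

### B.2 Proof of Lemma 2

(a) For an MDP $m$, maximize over $\pi\in\Pi$ the objective
$$V(m,\pi)+3H\eta\sum_{h,x}\log\big(q^{m,\pi}_h(x)+\eta\big).\tag{5}$$
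The occupancies of Markov policies form a compact convex set [19], and (5) is strictly concave in the occupancy. So the optimal occupancy $q$ is unique. The maximizing policies are exactly those with
$$\pi_h(a|s)\sum_{a'}q_h(s,a')=q_h(s,a)\qquad\text{for all }h,s,a.$$
They form a nonempty convex set. The first-order condition in the direction of the occupancy $q'$ of another policy $\pi'$ is
$$V(m,\pi')-V(m,\pi)+3H\eta\sum_{h,x}\frac{q'_h(x)-q_h(x)}{q_h(x)+\eta}\le0.$$
This implies (2), with a slack of $H\eta$.

Frozen MDPs depend continuously on the profile. Hence the correspondence that assigns to each agent the maximizers of (5) in its frozen MDP has a closed graph. Kakutani's theorem gives a fixed point.

(b) Put $\widehat q=q^{\widehat m,\pi}$ and $w_h(x)=\mathrm{TV}(m_h(x),\widehat m_h(x))$. By (4), $\widehat q_h(x)w_h(x)\le2\eta$. Since $w_h(x)\le1$, it follows that
$$w_h(x)\le\frac{3\eta}{\widehat q_h(x)+\eta}.$$
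For every $\pi'$, Lemma 5 and (2) give
$$V(m,\pi')\le V(\widehat m,\pi')+H\sum_{h,x}q^{\widehat m,\pi'}_h(x)w_h(x)\le V(\widehat m,\pi)+(3n+1)H\eta.$$
Finally, $V(\widehat m,\pi)\le V(m,\pi)+H\eta$ and $3n+2\le4n$. ∎

### B.3 Proof of Lemma 3

In every batch of Step 3, a flagged agent either is unflagged or more than doubles one of its $n$ numbers $b^i_h(x)\in[\tau,1]$. This bounds the number of batches. Each agent flagged in Step 1 has true prediction error above $\eta/2$, so a good proposal is not rejected.

Suppose that the proposal is not rejected. Let $m^i$ be the frozen MDPs of the true game at the proposed profile. Every profile used by the algorithm, and every unilateral deviation from such a profile, differs from the proposal for at most $\varphi N+1$ agents. For each such $\widetilde{\boldsymbol\pi}$, Lemma 1(b) and $\Lambda/N\le\xi$ give
$$\mathrm{dist}\big(\nu^i(\widetilde{\boldsymbol\pi}),\nu(m^i,\widetilde\pi^i)\big)\le H(2\xi+\Lambda\varphi)\le\tau.\tag{6}$$
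Every empirical table is thus within $2\tau$ of the corresponding table in $m^i$.

For an agent that was never flagged, the tables of its policy in $m^i$ and $\widehat m^i$ are within $\eta/2+3\tau\le\eta$.

For a flagged agent, put $w_h(x)=\mathrm{TV}(m^i_h(x),\widehat m^i_h(x))$. The inequality $b^i_h(x)w_h(x)\le4\tau$ holds initially, and (4) shows that it holds after every update. When the agent is unflagged, its occupancy $q$ in $m^i$ satisfies $q_h(x)\le2b^i_h(x)+2\tau$. Hence
$$\sum_{h,x}q_h(x)w_h(x)\le10n\tau=\eta.$$
By Lemma 5, its two tables are also within $\eta$.

Lemma 2(b) now shows that each returned policy is $4Hn\eta$-optimal in $m^i$. Applying (6) to the returned profile and to a deviation adds at most $2H\tau$. ∎

## C Extended Proofs on Learning

### C.1 Proof of Lemma 4

Fix an agent $i$ and a step $h$, and write $\sigma=\sigma^i$. Let $p$ be the law of $\sigma$, and let $p_F$ be its law given a part $F$ of the episode. Given $G$, the sketch is independent of the episode. So (1) holds at $\rho_h$ with conditional probability at least $1-N^{-2}$ given $(G,F)$.

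**Part (a).** Take $F=F^i_h$ as in Lemma 6, and put $\alpha'=\alpha+N^{-2}$. Write $P_\sigma=P^\sigma_h(\rho_h)$ and $\bar P=\bar P^i_h(\rho_h)$. Let $Q$ and $Q_\sigma$ be the laws of $s^i_{h+1}$ given $F$ and given $(F,\sigma)$. They are the corresponding conditional expectations of $P^i_h(\rho_h)$. By (1) and convexity,
$$\mathrm{TV}\Big(Q,\sum_\sigma p_F(\sigma)P_\sigma\Big)\le\alpha',\qquad\mathrm{TV}\Big(\bar P,\sum_\sigma p(\sigma)P_\sigma\Big)\le\alpha',\qquad\mathbb E\,\mathrm{TV}(Q_\sigma,P_\sigma)\le\alpha'.\tag{7}$$

The weights $p_F-p$ sum to zero, so
$$\sum_\sigma(p_F-p)(\sigma)P_\sigma=\sum_\sigma(p_F-p)(\sigma)(P_\sigma-Q).$$
With $g_\sigma=\mathrm{TV}(P_\sigma,Q)$, we obtain
$$\mathrm{TV}(Q,\bar P)\le2\alpha'+\sum_\sigma|p_F(\sigma)-p(\sigma)|\,g_\sigma.\tag{8}$$
Both factors in the sum are small when the episode says little about $\sigma$. This is the source of the second-order bound.

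Put $v_\sigma=\big|\sqrt{p_F(\sigma)}-\sqrt{p(\sigma)}\big|$. Then $|p_F(\sigma)-p(\sigma)|\le2v_\sigma\sqrt{p_F(\sigma)}+v_\sigma^2$. Since $g_\sigma\le1$, the sum in (8) is at most
$$2\sum_\sigma v_\sigma^2+\sum_\sigma p_F(\sigma)g_\sigma^2.$$
We have $\sum_\sigma v_\sigma^2\le\mathrm{KL}(p_F\|p)$, whose expectation is $I(\sigma;F)$. For the other term, use $|a^2-b^2|\le2|a-b|$ on $[0,1]$, the last bound in (7), and Pinsker's inequality:
$$\mathbb E\,g_\sigma^2\le\mathbb E\,\mathrm{TV}(Q_\sigma,Q)^2+2\alpha'\le\tfrac12I(\sigma;s^i_{h+1}\mid F)+2\alpha'.$$
The chain rule now gives
$$\mathbb E\,\mathrm{TV}(Q,\bar P)\le2I(\sigma;F)+\tfrac12I(\sigma;s^i_{h+1}\mid F)+4\alpha'\le2I_i+4\alpha'.$$
Average over $i$ and apply Lemma 6.

**Part (b).** Take $F=\rho_h$ and put $\gamma=\alpha+\beta$. Now let $Q$ and $Q_\sigma$ be the laws of $y^i_h$ given $F$ and given $(F,\sigma)$. Let $E$ be the event that (1) fails at $\rho_h$. With all kernels evaluated at $\rho_h$, the argument for (7) gives
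$$
\begin{aligned}
\mathrm{TV}(M^i_h,M^\sigma_h)&\le\gamma+\mathbf 1_E,\\
\mathrm{TV}(M^\sigma_h,Q_\sigma)&\le\gamma+\mathbb P(E\mid F,\sigma),\\
\mathrm{TV}(Q,\bar M^i_h)&\le2\gamma+2N^{-2}+\mathrm{TV}(p_F,p).
\end{aligned}
$$
Therefore
$$(u^i_h-4\gamma)_+\le\mathbf 1_E+\mathbb P(E\mid F,\sigma)+2N^{-2}+\mathrm{TV}(Q_\sigma,Q)+\mathrm{TV}(p_F,p).$$
The $L^2$ norms of the first three terms sum to at most $4/N$. By Pinsker's inequality, those of the last two sum to at most
$$\sqrt{I(\sigma;y^i_h\mid F)/2}+\sqrt{I(\sigma;F)/2}\le\sqrt{I_i}.$$
Squaring proves (b). ∎

### C.2 From Predictions to Proposals

**Lemma 7.** Let $G$ be a possibly random game, let $\bar G$ be a fixed weakly coupled game, and let $(\boldsymbol\pi,\widehat m)$ be a proposal. Suppose that every $\widehat m^i_h(x)$ is within $\gamma$, in total variation, of the corresponding entry of the frozen MDP of $\bar G$ at $\boldsymbol\pi$. Define $u^i_h$ as in Lemma 4. Suppose that, under some coupling and for every $h$,
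$$\mathbb E\,D(\rho_h,\bar\rho_h)\le\Gamma e_1,\qquad\frac1N\sum_i\mathbb E\Big(u^i_h-\frac{\eta}{8H}\Big)_+^2\le e_2.$$
Then the probability that the proposal is not good for $G$ is at most
$$\frac{4H(\Lambda e_1+\xi+\gamma)}{\eta}+\frac{64H^2e_2}{\eta^2\varphi}.\tag{9}$$

*Proof.* Define
$$f(G)=\sum_h\mathbb E\Big[\max_{i,x}\mathrm{TV}\big(\bar M^i_h(x,\rho_h^{-i}),\widehat m^i_h(x)\big)\,\Big|\,G\Big].$$
Lemma 1(a) for $\bar G$ and the coupling give $\mathbb Ef(G)\le H(\Lambda e_1+\xi+\gamma)$. So the first term of (9) bounds $\mathbb P(f(G)>\eta/4)$.

By Lemma 5,
$$\mathrm{dist}\big(\nu^i(\boldsymbol\pi),\nu(\widehat m^i,\pi^i)\big)\le f(G)+\sum_h\mathbb E[u^i_h\mid G].$$
If $f(G)\le\eta/4$, the left side can exceed $\eta/2$ only when
$$\sum_h\mathbb E\big[(u^i_h-\eta/(8H))_+\mid G\big]>\eta/8.$$
By the Cauchy–Schwarz and Markov inequalities, the expected fraction of such agents is at most $64H^2e_2/\eta^2$. Another application of Markov's inequality gives the second term. ∎

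### C.3 Proof of Theorem 1

Condition (3) says that $\eta\ge512H(\Lambda\alpha+\beta+n\xi)$. Together with $\xi\ge\Lambda/\sqrt N$, it implies
$$4(\alpha+\beta)\le\frac{\eta}{8H},\qquad H\xi\le\frac{\tau}{32},\qquad N\ge\Big(\frac{32H\Lambda}{\tau}\Big)^2.\tag{10}$$
Set
$$T=\Big\lceil\frac{2048H^2d}{\eta^2\varphi}\Big\rceil=O\Big(\frac{H^6n^4\Lambda d}{\varepsilon^3}\Big).$$
Assume first that $\mathfrak G$ is finite.

**Step 1: A fixed prior.** Draw $G$ from the prior and draw its sketches once. The sketches are used only in the analysis, so their law given $G$ is unaffected by conditioning on the history. Lemma 4 thus applies to each posterior. Let $\bar I_t$ be the value of $\bar I$ in round $t$. The chain rule gives
$$\sum_{t=1}^T\mathbb E\bar I_t=\frac1N\sum_iI(\sigma^i;Z_1,\dots,Z_T)\le d.$$
Apply Lemma 7 in each round, with
$$\gamma=0,\qquad e_1=2\bar I_t+4\alpha+4N^{-2},\qquad e_2=2\bar I_t+32N^{-2}.$$
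Average over the history and over $t$, and use $\Lambda N^{-2}\le\xi$. Algorithm 2 fails to return a good proposal with probability at most
$$\left(\frac{8H\Lambda d}{\eta T}+\frac{16H\Lambda\alpha}{\eta}+\frac{20H\xi}{\eta}\right)+\left(\frac{128H^2d}{T\eta^2\varphi}+\frac{2048H^2}{N^2\eta^2\varphi}\right).$$
By (3), (10) and the choice of $T$, each bracket is at most $1/8$.

**Step 2: Removing the prior.** Let Algorithm 2 ignore any episode that has probability zero under its posterior. It then returns a proposal in every game. Each prior gives a vector of success probabilities in $[0,1]^{\mathfrak G}$, whose average under that prior is at least $3/4$. Apply the minimax theorem to the convex hull of these vectors. Some finite mixture of the procedures returns a good proposal with probability at least $2/3$ in every $G\in\mathfrak G$.

**Step 3: Testing and repair.** Run this mixture followed by Algorithm 1, and repeat after a rejection. Make at most $k=\lceil\log(3/\delta)\rceil$ attempts. With probability at least $1-\delta/3$, one of $k$ independent proposals is good.

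There are at most $k'=k(2+n\log_2(1/\tau))$ batches. By Hoeffding's inequality and a union bound over subsets of $\mathcal X\times\mathcal Y$, a batch size
$$B=O\big(\tau^{-2}(S^2A+\log(NHk'/\delta))\big)$$
makes all tables $\tau$-accurate with probability at least $1-\delta/3$. By Lemma 3, with probability at least $1-2\delta/3$ the learner returns an equilibrium with error at most $4Hn\eta+2H\tau<\varepsilon$. It uses at most $kT+k'B$ episodes, which is the stated bound.

**Step 4: Infinite classes.** The episode bound does not depend on $|\mathfrak G|$. Any class is a bounded subset of a finite-dimensional space, so it contains arbitrarily fine finite nets. Values, and the law of a bounded number of episodes, are uniformly continuous in the game, uniformly over policies and learners. The learner for a sufficiently fine net therefore works for the whole class, using the slack in both $\varepsilon$ and $\delta$ left by Step 3. ∎

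### C.4 Proof of Corollary 1

Put $\gamma=\varepsilon/(5120H^2n\Lambda)$ and $L'=\max\{L,1\}\le\Lambda$. An element of $\Delta_{\mathcal Y}$ can be stored to accuracy $\gamma/4$ in $O(S\log(S/\gamma))$ bits.

(a) For each $(h,x)$, store the set $U^i_{h,x}$. Divide the cube of occupation frequencies on this set into cells of side $\gamma/(2\kappa L')$. For each attainable cell, store the rounded value of $M^i_h(x,\cdot)$ at one configuration in the cell.

Take two configurations in one cell and identify all points outside $U^i_{h,x}$. After a permutation, they differ in at most $N\gamma/(2L')$ coordinates. The sketch therefore has precision $(\alpha+\gamma,\beta)$, and
$$d=\mathrm{poly}(S,A,H)\cdot\widetilde O\big((L'/\gamma)^\kappa\big).$$

(b) Put $g^{ii}=0$. Sample $O((L'/\gamma)^2\log(\kappa N))$ indices $j$ independently and uniformly, and store them with their tables $g^{ij}$ rounded to accuracy $\gamma/(4L')$. By Hoeffding's inequality, at any fixed input the sample average is within $\gamma/(2L')$ of the true aggregate with probability at least $1-N^{-2}$. Store also the rounded values of each $F^i_{h,x}$ on a grid of mesh $\gamma/(4L')$. The sketch has precision $(\gamma,0)$, and
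$$d=\mathrm{poly}(S,A,H)\cdot\widetilde O\big((L'/\gamma)^\kappa+(L'/\gamma)^2\log^2N\big).$$

In both cases (3) holds, and Theorem 1 applies. ∎

## D Extended Proof of Theorem 2

We divide the agents into $K$ groups and hide a chain of $KR$ secrets, which visits the groups cyclically. Each secret takes about $\varepsilon^{-2}$ episodes to learn and stays hidden until the preceding one is known. Every approximate equilibrium reveals the last secret.

Set
$$\theta=100\varepsilon,\quad K=\Big\lfloor\frac{(L/8)^H}{1600\,\theta}\Big\rfloor,\quad p_*=KR,\quad B=\Big\lfloor\frac1{32000\,\theta^2}\Big\rfloor,\quad Q=8p_*^2B.$$
Then $K\ge6$. Form $K$ groups of size $g=\lfloor N/K\rfloor\ge N/(2K)$, indexed modulo $K$. Any remaining agents follow the dynamics below and receive no reward.

In this appendix, $o(1)$ denotes a quantity bounded by $(R\Lambda/\varepsilon)^{C_0}/\sqrt N$ for an absolute constant $C_0$. Taking $C$ large makes every such quantity smaller than any prescribed absolute constant. We write $\mathrm{clip}$ for truncation to $[0,1]$.

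### D.1 Codes

We call $\ell\in[p_*]$ a *link* and assign it to group $\ell\bmod K$.

**Lemma 8.** There are sets $\mathcal C_{\ell,z}\subset\{0,1\}^g$, for $\ell\in[p_*]$ and $z\in[Q]$, with the following properties.

(i) The sets are disjoint. For any three distinct words $w,w',w''$ in their union, at least $g/10$ coordinates have $w=1$ and $w'=w''=0$.

(ii) Draw $c$ uniformly from $\mathcal C_{\ell,z}$. Given $c$, let $Y$ be a $g\times B$ array of independent Bernoulli variables with mean $\frac12+\theta(2c(i)-1)$ in row $i$. The law of $Y$ is within $o(1)$ in total variation of a law that does not depend on $z$.

*Proof.* Fill each set with $W=\lceil e^{g/3000}\rceil$ independent uniform words. For three different draws, the count in (i) has mean $g/8$. By Hoeffding's inequality it is below $g/10$ with probability at most $e^{-g/800}$. The union bound $(p_*QW)^3e^{-g/800}$ is $o(1)$. When all these counts are large, the words are also distinct.

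Let $\mu_0,\mu_1$ be the two possible laws of a row, and let $\mu=(\mu_0+\mu_1)/2$. By independence of the words, the expected $\chi^2$-divergence of the law of $Y$ from $\mu^{\otimes g}$ equals $((1+\zeta)^g-1)/W$, where
$$\zeta=\sum_y\frac{(\mu_0(y)-\mu_1(y))^2}{2(\mu_0(y)+\mu_1(y))}\le\sum_y\big(\sqrt{\mu_0(y)}-\sqrt{\mu_1(y)}\big)^2=2\big(1-(1-4\theta^2)^{B/2}\big).$$
Thus $\zeta\le8B\theta^2\le1/4000$, and the expected divergence is at most $e^{-g/12000}$. Markov's inequality and a union bound over $(\ell,z)$ give (ii). ∎

Fix such codes. A game in our class is specified by a *key* $z_\ell\in[Q]$ and a word $c_\ell\in\mathcal C_{\ell,z_\ell}$ for every link.

### D.2 The Games

**Messages.** For $0\le p\le p_*$, define the window $\mathcal W_p=\{p-K+2,\dots,p\}$. It has one element for each group except group $p+1$. A *message* $\omega$ consists of an index $p$ and a proposed key $\omega_\ell$ for each positive $\ell\in\mathcal W_p$. It prescribes the set $\mathcal C_{\ell,\omega_\ell}$ for the group of each positive $\ell\in\mathcal W_p$, and the zero word for the group of each nonpositive $\ell\in\mathcal W_p$.

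For $a\in\{0,1\}^N$, let $D_\omega(a)$ be the largest normalized Hamming distance of one of these groups from its prescribed set. The *amplitude* of $\omega$ is
$$t_\omega(a)=\mathrm{clip}(2-40D_\omega(a)).$$
It equals one if $D_\omega(a)\le1/40$, and it is positive exactly when $D_\omega(a)<1/20$.

All words, including zero, are at distance at least $1/10$ from each other. So a group is at distance less than $1/20$ from at most one word. Two messages with positive amplitude and the same index must therefore coincide. Their indices also cannot be $p$ and $p'\ge p+2$, because the group of $p'$ or that of $p'-1$ would receive conflicting prescriptions. Thus *at most two amplitudes are positive, and their indices are consecutive*.

**Dynamics.** An agent's state consists of a memory bit and a spin in $\{-1,1\}$. The initial state is fixed. The action at step $0$ is copied into the memory bit, which never changes afterwards. Later actions have no effect.

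The logarithm of the number of messages is $O(K\log Q)$. A random choice therefore gives vectors $\psi_\omega\in\{-1,1\}^N$ with $|\langle\psi_\omega,\psi_{\omega'}\rangle|/N=o(1)$ for all $\omega\ne\omega'$. Put
$$\lambda_h=\frac{640\,\theta}{L}\Big(\frac8L\Big)^{H-1-h}\le\frac12\qquad(1\le h\le H-1).$$
Let $t^0=t(a)$, where $a$ is the vector of first actions. At step $h\ge1$, the spin of agent $j$ has mean
$$\lambda_h\sum_\omega t^{h-1}_\omega\psi_\omega(j).$$
Let $u_\omega$ be the inner product of the resulting spin vector with $\psi_\omega$, divided by $N\lambda_h$. Let $u_*$ be the positive part of the third largest $u_\omega$, and define
$$t^h_\omega=\mathrm{clip}(u_\omega-u_*).$$

The map $u\mapsto t^h$ is $2$-Lipschitz in $\|\cdot\|_\infty$, and its output has at most two nonzero entries. It fixes every vector with entries in $[0,1]$ of which at most two are nonzero. Hoeffding's inequality gives $\mathbb E\|t^h-t^{h-1}\|_\infty=o(1)$. Summing over $h$, we get, uniformly in $a$,
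$$\mathbb E\big[\|t^{H-1}-t(a)\|_\infty\mid a\big]=o(1).\tag{11}$$
The dynamics do not depend on the secrets.

**Rewards.** Define $f_j(t)=\mathrm{clip}(10t-2j)$ for $j=1,2,3$. Then $f_{j+1}(t)>0$ implies $f_j(t)=1$.

Group $k$ *accepts* a message if all its proposed keys for links of groups $k$ and $k-1$ are correct. An accepted message $\omega$ of index $p$ sends to a link $\ell$ of group $k$ the value
$$
\begin{cases}
f_3(t_\omega)&\text{if }\ell=p+1,\\
f_2(t_\omega)&\text{if }\ell=p,\\
f_1(t_\omega)&\text{if }p+1-K\le\ell<p.
\end{cases}
$$
The *signal* $v_\ell(t)$ is the largest value sent to $\ell$, or zero if none is sent. For agent $i$, put
$$b_i(t)=\sum_\ell c_\ell(i)\,v_\ell(t)\prod_{\ell'>\ell}(1-v_{\ell'}(t)),\tag{12}$$
where $\ell,\ell'$ range over the links of its group. Rewards are zero before the last step. The last reward has mean
$$\tfrac12+a^i\,\theta\,\big(2b_i(t^{H-1})-1\big),$$
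where $a^i$ is the memory bit. The state after the last step is fixed.

**Parameters of the class.** An agent's model depends on $2R$ keys and $R$ bits. The local complexity is therefore at most $R\log(2Q^2)\le CR\log(R\Lambda/\varepsilon)$.

We check the effect of changing one agent's state-action pair. At most four amplitudes change. At step $0$, each changes by at most $80K/N$. So the law of a spin changes by at most $160K\lambda_1/N\le L/N$.

At a step $h\ge1$, the vector $t^h$ changes by at most $16/(N\lambda_h)$ in $\|\cdot\|_1$. For $h<H-1$, the law of the next spin therefore changes by at most $8\lambda_{h+1}/(N\lambda_h)=L/N$.

Each message reaches at most two links of a group, and (12) is $1$-Lipschitz in each signal. So $b_i$ is $20$-Lipschitz in $\|t\|_1$. Given the agent's own memory bit, its last reward changes by at most $640\theta/(N\lambda_{H-1})=L/N$. The coupling constants are $(1,L,L)$, as claimed.

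### D.3 Equilibria Reveal the Last Secret

**Lemma 9.** In any $\varepsilon$-NE, every agent $i$ in the group of link $p_*$ chooses $c_{p_*}(i)$ as its first action with probability at least $49/50$.

*Proof.* The first actions are independent. By bounded differences and a union bound, there is a realization $a_*$ with the following two properties. First, $\|t(a_*)-\mathbb Et(a)\|_\infty=o(1)$. Second, on every subset of a group specified by the values of at most two of its words $c_\ell$, the number of ones is within $o(1)g$ of its expectation. We evaluate all amplitudes and signals at $a_*$.

By (11), the advantage of first action $1$ over first action $0$ is $\theta(2b_i-1+o(1))$, uniformly in $i$. If $b_i\in\{0,1\}$, agent $i$ therefore plays the other action with probability at most $2\varepsilon/\theta=1/50$. This has two consequences.

- **(F1)** If the largest link of a group with a positive signal is $\ell$, and $v_\ell=1$, then the group is within $1/40$ of $c_\ell$. If the group has no positive signal, it is within $1/40$ of zero.
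- **(F2)** If a group is within $1/20$ of a nonzero word $w$, then $w=c_\ell$ for one of its links with $v_\ell>0$.

To see (F2), note that at most two links of the group have positive signals. Where their words vanish, $b_i=0$, so $a_*$ has at most $g/40$ ones there. By Lemma 8(i), any other nonzero word has at least $g/10$ ones there.

By (F2), a message with positive amplitude has only correct keys, and every positive link in its window has a positive signal. Write $t_p$ for the amplitude of the correct message of index $p$. All groups accept this message.

If all amplitudes were zero, (F1) would give $t_0=1$. So there is a largest $p$ with $t_p>0$. The only other amplitude that can be positive is $t_{p-1}$, and no link above $p+1$ has a signal. We claim that
$$v_\ell=1\qquad\text{for every positive }\ell\in\mathcal W_p.\tag{13}$$

This is vacuous for $p=0$, so let $p\ge1$. Since $v_p>0$, either $f_2(t_p)>0$ or $f_3(t_{p-1})>0$. In both cases $v_\ell=1$ for all positive $\ell\in\mathcal W_{p-1}$. Suppose that $v_p<1$. Then $f_2(t_p)<1$, so $f_3(t_p)=0$ and no link above $p$ has a signal. By (F1), $t_{p-1}=1$. But then $v_p=1$, a contradiction. This proves (13).

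By (13) and (F1), $t_p=1$. If $p<p_*$, then $v_{p+1}=1$, and (F1) gives $t_{p+1}=1$. This contradicts the choice of $p$. Hence $p=p_*$ and $v_{p_*}=1$. So $b_i=c_{p_*}(i)$ throughout the group of the last link. ∎

### D.4 Learning the Last Secret

Choose the keys independently and uniformly, and choose each $c_\ell$ uniformly from $\mathcal C_{\ell,z_\ell}$. Consider a learner that uses $p_*B$ episodes, divided into $p_*$ blocks of length $B$.

Define a modified experiment in which, during block $\ell$, every proposed key for a link $\ell'\ge\ell$ is treated as incorrect. In this block, no link $\ell'>\ell$ receives a signal. Indeed, a message that reaches $\ell'$ has index $p\ge\ell$. If $\ell'\in\mathcal W_p$, the group of $\ell'$ checks the key of $\ell'$ and rejects. Otherwise $\ell'\equiv p+1\pmod K$, and the group checks the key of $p$ and rejects.

An agent with memory bit $1$ can have its reward generated as follows. Choose a link with the weights in (12), and draw a Bernoulli variable with mean $\frac12+\theta(2c(i)-1)$ for that link's word $c$. With the remaining probability, use mean $\frac12-\theta$. In block $\ell$, all draws that involve $c_\ell$ can be read from one array $Y_\ell$ as in Lemma 8(ii).

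The first $\ell$ blocks of the modified experiment can thus be generated from the earlier secrets, the array $Y_\ell$, and independent randomness. By Lemma 8(ii), they are within $o(1)$ of being independent of $z_\ell$.

In each episode, at most two messages have positive amplitude in $t^{H-1}$. The probability that one of them proposes the correct key $z_\ell$ during the first $\ell$ blocks is at most $2\ell B/Q+o(1)$. The real and modified experiments can be coupled to agree unless this happens for some $\ell$. So they differ with probability at most
$$2p_*^2B/Q+o(1)=\tfrac14+o(1).$$

By Lemma 9, an $\varepsilon$-NE determines $c_{p_*}$, and hence $z_{p_*}$. In the modified experiment, any guess of $z_{p_*}$ is correct with probability at most $1/Q+o(1)$. The learner's average success probability in the real experiment is therefore at most $\frac14+\frac1Q+o(1)<\frac12$. Finally, $p_*B\ge cR(L/8)^H/\varepsilon^3$. ∎

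## E Extended Proof of Theorem 3

Pairwise games are weakly coupled with constants $(1,1,1)$, so $\Lambda=2^H$. Take $N$ large enough for (3) to hold with $\alpha=\beta=0$. We modify Algorithm 2.

**Step 1: Estimation.** For each $(i,h)$, maintain an array $W=(W^j(x,x'))_{j,x,x'}$ with entries in $\Delta_{\mathcal Y}$, initially uniform. It predicts
$$W(\rho)=\frac1N\sum_jW^j(\rho^i,\rho^j).$$
After each episode, take a step of projected online gradient descent on the loss $\|W(\rho_h)-\mathbf e_{y^i_h}\|_2^2$, where $\mathbf e_y$ is the unit vector at $y$. Use the norm
$$\|W\|^2=\frac1N\sum_{j,x,x'}\|W^j(x,x')\|_2^2.$$
The diameter is at most $\sqrt2SA$, and gradients have norm at most $2\sqrt2$. With the standard step size, the regret is at most $4SA\sqrt T$ [18].

The arrays define a pairwise game $\bar G_t$, which replaces the posterior mean game. The conditional excess loss equals the squared Euclidean prediction error. Hence, for every $i$ and $h$,
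$$\frac1T\sum_{t=1}^T\mathbb E\,(u^i_{t,h})^2\le r:=\frac{2S^2A}{\sqrt T}.$$
By Lemma 6, the hypotheses of Lemma 7 hold in each round with numbers $e_1,e_2$ whose averages are at most $H\sqrt r$ and $Hr$. Take $\gamma\le\eta/(64H)$. For a value of $T$ independent of $N$, the average of (9) is then at most $1/4$.

**Step 2: Planning.** Say that two agents have the same *type* if their observed histories coincide. There are at most $(2S^2A)^{HT}$ types. By induction on $t$, the estimated kernel for a pair $(i,j)$ depends only on the types of $i$ and $j$. Indeed, the gradient has this property and the projection acts on each entry separately. So $\bar G_t$ can be updated, and an episode of it simulated, in $O(N)$ operations using counts by type and state-action pair.

Restrict the proof of Lemma 2(a) to profiles that are constant on types. It gives such a profile satisfying (2) with slack $H\eta$. By Lemma 6, changing every policy by at most $\iota$ in total variation changes the frozen MDPs by at most $\Lambda\iota$. Both sides of (2) are Lipschitz in the policy and the MDP, with constants independent of $N$. Hence there are constants $\iota>0$ and $0<\gamma\le\eta/(64H)$ such that some type-constant profile on a grid of mesh $\iota$ satisfies (2) for all $\gamma$-accurate estimates of its frozen MDPs.

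Enumerate the grid, whose size is independent of $N$. At each grid point, estimate the frozen MDP of each type from a constant number of simulated episodes of $\bar G_t$. Choose this number so that all estimates in all rounds are $\gamma$-accurate with probability at least $11/12$. Check (2) by dynamic programming and use a profile that passes. If none passes, play an arbitrary profile and treat the round's proposal as rejected.

**Step 3: Repair.** The resulting procedure uses $O(1)$ episodes and $O(N)$ operations. It returns a good proposal with probability at least $2/3$. Apply Step 3 of Appendix C.3. There are $O(1)$ batches, each of $O(\log N)$ episodes. A flagged agent finds an exploratory policy in $O(1)$ operations by the same grid search. The total is $O(\log N)$ episodes and $O(N\log N)$ operations. ∎
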